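\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathop{\rm Prob}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Exact logarithmic laws for the Shannon information entropy of trapped hard-core bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Shannon information entropies of the exact ground state of $N$ harmonically trapped bosons with a hard core and a van der Waals tail. For a fixed trap and a fixed potential we prove that the one-body momentum entropy is $\frac23\ln N+O(1)$ and that the two-body entropy sum is $\frac53\ln N+O(1)$. The one-body sum obeys the same $\frac53\ln N$ law at any fixed spatial resolution. At perfect resolution its slope lies between $1$ and $\frac53$. At every fixed gas parameter, however small, the one-body sum is of order $\ln N$, whereas in Gross-Pitaevskii theory it is bounded. We also prove that the condensate fraction in a fixed trap is $O(N^{-1/9})$. The proofs combine Hales's inequalities for sphere packings with a particle-hole inequality.
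\end{abstract}

\maketitle

\section{Introduction}

Information entropies allow one to compare the spreading of systems as different as atoms, nuclei and atomic clusters on a common scale~\cite{MP}. A trapped Bose gas is a good testing ground for them, since its position and momentum distributions can both be measured and its particle number can be varied widely. The basic question is how the entropies depend on $N$, and how much of this dependence is due to correlations.

In this paper we address this question for the exact many-body ground state. For a probability density $f$ on $\mathbb R^3$ let
\begin{equation}
S[f]=-\int f\ln f .
\end{equation}
The one-body entropies are $S_r=S[\rho]$ and $S_p=S[n]$, where $\rho$ and $n$ are the densities of the position and the momentum of one particle. The two-body entropies $S_\Gamma$ and $S_P$ belong to the relative position $x_1-x_2$ and its conjugate momentum $(p_1-p_2)/2$. All momentum densities are marginals of the $N$-body momentum distribution. The sum $S=S_r+S_p$ does not depend on the unit of length, and it obeys the entropic uncertainty relation~\cite{BBM}
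\begin{equation}
S\ge 3(1+\ln\pi).
\label{bbm}
\end{equation}

Massen and Panos~\cite{MP} proposed the universal form $S=a+b\ln N$, and Massen, Moustakidis and Panos~\cite{MMP} extended the conjecture to trapped bosons on numerical evidence. The Thomas-Fermi approximation gives instead a constant, $S\simeq7.09$~\cite{BG}. Haldar, Chakrabarti, Das and Biswas~\cite{Haldar} went beyond Gross-Pitaevskii (GP) theory with a hard core, a van der Waals tail and a two-body correlated basis. They computed $S$ for $N\le7000$, and also the two-body entropies, taking the momentum densities from Fourier transforms of the position densities. They found that $S$ bends at small $N$ and appears linear in $\ln N$ at larger $N$; their GP fit has $b=0.065$. Later work on dipolar condensates needed a polynomial fit~\cite{Sriraman}. On the rigorous side, condensation and the Bogoliubov depletion were recently proved for the uniform dilute hard-sphere gas~\cite{OAI}. We know of no published proof of a logarithmic law, or exact value of its slope, for trapped interacting bosons in three dimensions.

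We use the Hamiltonian of Ref.~\cite{Haldar} and make no approximation. Let $r_c$ be the hard-core radius of the pair potential in oscillator units (o.u.), and put
\begin{equation}
\lambda=Nr_c^6 .
\end{equation}
The limit $N\to\infty$ at fixed $\lambda$ is the thermodynamic limit of the trap. For dilute hard spheres the Thomas-Fermi gas parameter at the centre is $(15\lambda)^{2/5}/8\pi$. Our results are as follows.

First: for a fixed trap and a fixed potential,
\begin{align}
S_p&=\tfrac23\ln N+O(1),\label{main1}\\
S_\Gamma+S_P&=\tfrac53\ln N+O(1).\label{main2}
\end{align}
The slopes do not depend on the strength or the sign of the tail. The one-body sum obeys the law (\ref{main2}) when positions are resolved to any fixed accuracy. At perfect resolution we obtain only $\ln N-C\le S\le\frac53\ln N+C$. Second: at each fixed $\lambda>0$, including the dilute regime, $c\ln N\le S\le\ln N+C$, and the slope tends to $1$ as $\lambda\to\infty$. In GP theory the asymptotic slope is zero. Thus the logarithmic growth at large $N$ is entirely an effect of correlations.

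Section II sets up the model and derives the geometric and particle-hole inequalities. Section III applies them to the one-body entropies, the two-body entropies and the condensate fraction. Section IV summarizes the results and their limits.

\section{Methodology}

\subsection{Many-body Hamiltonian and entropy inequalities}

We consider $N\ge4$ spinless bosons in an isotropic harmonic trap. The pair potential is radial, is infinite for $r\le r_c$, and satisfies $|V(r)|\le C_6/r^6$ for $r>r_c$. Unless stated otherwise we measure lengths in units of $r_c$. Then
\begin{equation}
H=\sum_{i=1}^N\Big(-\frac12\nabla_i^2+\frac12\Omega^2x_i^2\Big)+\sum_{i<j}w(r_{ij}),
\end{equation}
where $\Omega=r_c^2$, $w=\infty$ for $r\le1$, and $|w(r)|\le Wr^{-6}$ for $r>1$, with $W=C_6/r_c^4$. To return to o.u. one adds $3\ln r_c$ to a position entropy and subtracts it from a momentum entropy.

A {\it packing} is a set of points with mutual distances at least $1$. A {\it hard-core state} is a normalized symmetric wave function supported on packings, with finite one-particle moments $\av{x^2}$ and $\av{p^2}$. In a packing the total tail energy is at most $CWN$ in absolute value. The region where all $r_{ij}>1$ is connected, because any path of distinct points can be dilated into it. Hence the ground state $\Psi$ is unique and positive, and therefore symmetric and rotation invariant.

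We fix an arbitrary $\lambda_0>0$ and assume $r_c\le1$ o.u. and $\lambda\ge\lambda_0$. The relevant microscopic length turns out to be $\delta=\lambda^{-2/9}$. It satisfies
\begin{equation}
\Omega^2N^{2/3}=\delta^{-3},\qquad N^{-2/9}\le\delta\le\lambda_0^{-2/9}.
\label{delta}
\end{equation}
The letters $C,c$ denote positive constants that may change from line to line. In statements about $\Psi$ they depend only on $W$ and $\lambda_0$, as do the constants in $O(\cdot)$. Elsewhere they are universal. A fixed trap and potential are covered for all $N\ge4$ by taking $\lambda_0=4r_c^6$.

We need three standard inequalities. Jensen's inequality and the maximum entropy property of the Gaussian give
\begin{equation}
-\ln\int f^2\le S[f]\le\frac32\ln\Big(\frac{2\pi e}{3}\int x^2f\Big).
\label{basic}
\end{equation}
Let $G_\epsilon$ be the Gaussian of variance $\epsilon^2$ per coordinate, and let $I[f]=\int|\nabla f|^2/f$. Integrating de Bruijn's identity with Stam's inequality~\cite{Stam} gives
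\begin{equation}
S[f]\ge S[f*G_\epsilon]-\tfrac32\ln\big(1+\tfrac13\epsilon^2I[f]\big).
\label{stam}
\end{equation}
By the Schwarz inequality, $I\le4\av{p^2}$ both for $\rho$ and for the density $\rho_2$ of $x_1-x_2$.

\subsection{Introduction of a cage radius}

Put $r_0=1.3$. By a volume count, a packing has at most $46$ points within distance $r_0$ of any given point. Let $X$ be a packing and let $x$ be at distance at least $1$ from $X$. We define the {\it cage radius} $\ell(x;X)$ as the largest value of $|y-x|$ over all points $y$ such that $|y-x|\le r_0$ and
\begin{equation}
|y-x_j|\ge1\quad\mbox{for all }x_j\in X\mbox{ with }|x_j-x|\le r_0 .
\end{equation}
Thus $0\le\ell\le r_0$, and $\ell$ depends only on the particles within $r_0$ of $x$. For a packing $Y=\{y_j\}$ we write $\ell_j=\ell(y_j;Y\setminus y_j)$. In expectation values $\ell$ means $\ell_1$.

To bound $\ell$ we quote two results of Hales, rescaled to spheres of unit diameter. Both concern saturated packings, to which no point can be added. Let ${\rm vol}(v)$ be the volume of the Voronoi cell of $v$. Call a function $e(v)\ge0$ an {\it excess} if, for $r\ge1$,
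\begin{equation}
\sum_{|v|<r}e(v)\le\sum_{|v|<r}\Big({\rm vol}(v)-\frac1{\sqrt2}\Big)+{\rm const}\cdot r^2 .
\label{excess}
\end{equation}
The constant may depend on the packing. In Hales's terminology, $e-{\rm vol}+1/\sqrt2$ is negligible and fcc-compatible.

(H1) [Ref.~\cite{Hales05}, Theorems 1.5--1.7.] There is an excess $e_1(v)$ which is a continuous nonnegative function of the decomposition star of $v$. This star records the relative positions of the nearby points and ranges over a compact space. The function vanishes only on stars whose points within distance $1.255$ of the centre form the fcc or hcp arrangement of twelve touching spheres.

(H2) [Ref.~\cite{DSP}, Lemmas 6.86, 6.95 and the proof of 6.97; see also Ref.~\cite{Scharf}.] With $L(r)=(1.26-r)_+/0.26$ and a constant $m_2\simeq0.0254$, the function
\begin{equation}
e_2(v)=m_2\Big[12-\sum_{u\ne v}L(|u-v|)\Big]
\end{equation}
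is an excess.

\begin{lemma}
For a periodic packing with $N_c$ points in a period cell of volume ${\cal V}$,
\begin{equation}
\sum_{\rm cell}\ell_j\le C(\sqrt2\,{\cal V}-N_c).
\label{periodic}
\end{equation}
\end{lemma}

\pf Suppose first that the packing is saturated. Call $v$ regular if it has twelve neighbours $v+w_k$ with $|w_k-w_k^0|\le0.005$, where the unit vectors $w_k^0$ form an fcc or hcp arrangement. By (H1) and compactness, $e_1(v)\ge c$ at every point that is not regular.

Let $v$ be regular and put $\kappa=\max_k|w_k|-1\le0.005$. The faces of the convex hull of the $w_k^0$ are unit squares and unit triangles, so the hull contains the ball of radius $1/\sqrt2$. Hence for each unit vector $u$ there is a $k$ with $u\cdot w_k\ge0.7$. For $21\kappa<t\le r_0$ this gives
\begin{equation}
|tu-w_k|^2\le t^2-1.4t+(1+\kappa)^2<1 .
\end{equation}
So the cage radius of $v$ is at most $21\kappa$, and no thirteenth point lies within $r_0$ of $v$. The latter fact gives $e_2(v)\ge m_2\kappa$.

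We conclude that $\ell\le C(e_1+e_2)$ at every point. Dividing Eq.~(\ref{excess}) by $r^3$ and letting $r\to\infty$ proves Eq.~(\ref{periodic}).

A general periodic packing becomes saturated after adding some number $k$ of points per cell. This changes at most $46k$ cage radii per cell. The saturated case gives $k\le\sqrt2\,{\cal V}-N_c$, and the claim follows. \epf

We now pass to finite clouds. Let $B_r$ be the ball of radius $r$ about the origin, and define $R$ by $\sqrt2|B_R|=N$. A uniform ball at the close-packing density has second moment $I_0=\frac35NR^2$. For an $N$-point packing put
\begin{equation}
\Delta(Y)=\frac{\sum_jy_j^2-I_0}{NR^2}+\frac{C_0}{R}.
\end{equation}

\begin{lemma}
If the universal constant $C_0$ is large enough, then $\Delta\ge1/R$ and
\begin{equation}
\frac1N\sum_j\ell_j^{1/3}\le C\Delta^{1/3},\quad
\frac{\#\{j:\ell_j>\frac12\}}{N}\le C\Delta^{1/2}.
\label{cloud}
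\end{equation}
\end{lemma}

\pf Let $N(r)$ be the number of points of $Y$ in $B_r$. Take a large cubic period cell of the fcc packing, remove its points in $B_{r+1}$, insert $Y\cap B_r$, and repeat periodically. The cage radii of the points of $Y$ in $B_{r-r_0}$ are unchanged. Lemma 1 therefore gives
\begin{equation}
c\sum_{|y_j|<r}\ell_j\le\sqrt2|B_r|-N(r)+C(1+r)^2 .
\end{equation}
Multiply by $2r$ and integrate from $0$ to $R$. The result is
\begin{multline}
c\sum_j\ell_j(R^2-y_j^2)_++\sum_j(y_j^2-R^2)_+\\
\le\sum_jy_j^2-I_0+CR^4 .
\end{multline}
Put $u_j=|1-y_j^2/R^2|+1/R$. Since $\ell_j\le r_0$, we obtain $\Delta\ge1/R$ and $\sum_j\ell_ju_j\le CN\Delta$ for large $C_0$.

For any $s>0$, at most $CsN$ points have $u_j\le s$. Indeed there are none if $s<1/R$, and otherwise they lie within $sR$ of the sphere of radius $R$. Hence $\sum_ju_j^{-1/2}\le CN$. H\"older's inequality,
\begin{equation}
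\sum_j\ell_j^{1/3}\le\Big(\sum_j\ell_ju_j\Big)^{1/3}\Big(\sum_ju_j^{-1/2}\Big)^{2/3},
\end{equation}
gives the first bound. The fraction of points with $\ell_j>\frac12$ is at most $Cs+C\Delta/s$, and $s=\Delta^{1/2}$ gives the second. \epf

\subsection{Cage decomposition of the wave function}

A particle in a small cage has a broad momentum distribution. However, removing a particle can leave many cages in which it could sit, and interference between them could produce sharp peaks in $n(p)$. We now bound this interference.

Fix $0<t\le\frac12$. Let $U(X)$ be the set of points $x$ at distance at least $1$ from $X$ with $\ell(x;X)\le t$, and let $\chi(x;X)$ be its indicator function. If $x,y\in U(X)$ and $|x-y|\le r_0$, then $|x-y|\le\ell(x;X)\le t$. So $U(X)$ splits into {\it cages} $K$, and points of different cages are more than $r_0$ apart. Moreover
\begin{equation}
|K|\le\tfrac{4\pi}3\ell(x;X)^3\quad\mbox{for every }x\in K.
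\label{cagevol}
\end{equation}
Let $M(X)$ be the number of cages. A point $z\in U(Y)$ has a particle $y_j$ within $r_0$, since otherwise $\ell(z;Y)=r_0$. This particle has $\ell_j\ge|z-y_j|\ge1$, and only boundedly many cages come within $r_0$ of it. Hence
\begin{equation}
M(Y)\le C\,\#\{j:\ell_j\ge1\}.
\label{holes}
\end{equation}
For a hard-core state $\Phi(x,X)$, with $X=(x_2,\dots,x_N)$, we put $F=\chi\Phi$ and write $F_K$ for the restriction of $F(\cdot,X)$ to the cage $K$. Then
\begin{equation}
\eta:=\|\Phi-F\|^2=\Prob(\ell>t).
\end{equation}

\begin{lemma}
Let $\Phi$ be any hard-core state of $N\ge3$ particles, let $\delta$ be any number with $\delta\ge N^{-1/3}$, and put
\begin{equation}
A=1+\delta^{-1/3}\av{\ell^{1/3}}+\delta^2\av{p^2}+N^{-2/3}\av{x^2}.
\label{A}
\end{equation}
Then
\begin{equation}
S_p\ge-3\ln\delta-CA\,(1+\delta^{1/66}\ln N).
\label{Splow}
\end{equation}
\end{lemma}

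\pf Assume first that $\delta\le\frac14$, and take $t=\delta^{10/11}$. By Markov's inequality, $\eta\le A\delta^{1/33}$ and $\Prob(\ell\ge1)\le A\delta^{1/3}$. With the unitary Fourier transform in $x$, define
\begin{equation}
n_F=\int dX\Big|\sum_K\hat F_K\Big|^2,\quad
n_c=\int dX\sum_K|\hat F_K|^2 .
\end{equation}
Both have mass $1-\eta$, and $\|n-n_F\|_1\le2\sqrt\eta$.

{\it Step 1: a particle-hole inequality.} Consider the $(N+1)$-particle function obtained by filling one cage,
\begin{equation}
\Theta(z_0,\dots,z_N)=\sum_{k=0}^Ne^{ip\cdot z_k}\chi(z_k;Z_k)\Phi(Z_k),
\end{equation}
where $Z_k$ omits $z_k$. By Bose symmetry,
\begin{multline}
0\le\frac{\|\Theta\|^2}{N+1}=\av{|U|}+N\int dx\,dy\,dX\,e^{ip\cdot(y-x)}\\
\times\chi(y;x,X)\chi(x;y,X)\Phi(x,X)\overline{\Phi(y,X)} .
\end{multline}
Here $|U|$ is the volume of $U(Y)$ for the full $N$-particle configuration $Y$.

When $|x-y|>r_0$ we have $\chi(y;x,X)=\chi(y;X)$, and likewise with $x$ and $y$ exchanged. This region therefore contributes exactly $(2\pi)^3N(n_F-n_c)(p)$. When $|x-y|\le r_0$ we use $2|ab|\le|a|^2+|b|^2$ and symmetry. This region contributes at most $46\av{|U|}$ in absolute value. By Eqs.~(\ref{cagevol}) and (\ref{holes}), for every $p$,
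\begin{equation}
n_c(p)-n_F(p)\le C\av{|U|}/N\le CAt^3\delta^{1/3}.
\label{ph}
\end{equation}

{\it Step 2: $n$ is close to $n_c$.} Let $k_0=\delta^{-133/132}\ge4$ and
\begin{equation}
J(p)=1-\frac{\sin(2|p|/k_0)}{2|p|/k_0}.
\label{J}
\end{equation}
Then $0\le J\le\min(2,p^2/k_0^2)$, and $J\ge\frac12$ for $|p|\ge k_0$. The function $J$ is the average of $1-e^{ip\cdot a}$ over the sphere $|a|=2/k_0$. A shift of this length cannot connect two different cages, so $\int Jn_c=\int Jn_F$. Thus
\begin{equation}
\int_{|p|>k_0}n_c\le2\int Jn_F\le\frac{2\av{p^2}}{k_0^2}+8\sqrt\eta .
\end{equation}
Equal masses imply $\|n_c-n_F\|_1=2\int(n_c-n_F)_+$. Using Eq.~(\ref{ph}) for $|p|\le k_0$, we get
\begin{equation}
\|n-n_c\|_1\le CA(\delta^{5/132}+\delta^{1/66})\le CA\delta^{1/66}.
\label{L1}
\end{equation}

{\it Step 3: the entropy.} Put $v=\delta^{-3}n$, so that
\begin{equation}
S_p+3\ln\delta\ge-\int n\ln(1+v).
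\end{equation}
Let $h=\min\{\ln(1+v),2\ln N\}$. Then $\ln(1+v)-h\le\frac32N^{-4/3}(1+v)^{2/3}$. The H\"older, Sobolev and Schwarz inequalities give $\int n^{5/3}\le C\int|\nabla\sqrt n|^2\le C\av{x^2}$. Since $\delta^{-2}\le N^{2/3}$, it follows that
\begin{equation}
\int n\,[\ln(1+v)-h]\le CA .
\label{cut}
\end{equation}
For each cage, $|\hat F_K|^2\le(2\pi)^{-3}|K|\,\|F_K\|^2$. Also $\int v=\delta^{-3}$. By Jensen's inequality,
\begin{equation}
\int|\hat F_K|^2h\le\|F_K\|^2\ln\Big(1+\frac{|K|}{(2\pi\delta)^3}\Big).
\end{equation}
Sum over $K$, integrate over $X$ and use Eq.~(\ref{cagevol}). This gives
\begin{equation}
\int n_ch\le\av{\ln(1+\ell^3/\delta^3)}\le9\av{(\ell/\delta)^{1/3}}\le9A .
\end{equation}
Finally, $\int nh\le\int n_ch+2\|n-n_c\|_1\ln N$. Together with Eqs.~(\ref{L1}) and (\ref{cut}) this proves Eq.~(\ref{Splow}).

For $\delta>\frac14$ the claim follows from Eq.~(\ref{cut}) and $h\le2\ln N$ alone. \epf

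\section{Result}

\subsection{Ground-state energy and size of the cages}

We return to the ground state and to $\delta=\lambda^{-2/9}$.

\begin{lemma}
In the state $\Psi$,
\begin{gather}
\av{p^2}\le C\delta^{-2},\qquad\av{x^2}\le CN^{2/3},\label{moments}\\
\av{\ell^{1/3}}\le C\delta^{1/3},\qquad\Prob(\ell>\tfrac12)\le C\delta^{1/2}.\label{cages}
\end{gather}
\end{lemma}

\pf We use the familiar cell model of dense hard spheres~\cite{London}. Let $a_1,\dots,a_N$ be the fcc sites nearest to the origin, so that $\sum_ja_j^2\le I_0+CR^4$. Put one particle in the Dirichlet ground state of each ball of radius $\delta/2$ about $(1+\delta)a_j$, and symmetrize. This is a hard-core state with kinetic energy $2\pi^2N/\delta^2$.

By Eq.~(\ref{delta}), $1/R\le C\delta$, $\delta\le C$, and $\Omega^2R^2$ is a constant multiple of $\delta^{-3}$. So the ground-state energy satisfies
\begin{equation}
E\le\tfrac12\Omega^2I_0+CN\delta^{-2}.
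\end{equation}
On the other hand,
\begin{equation}
E\ge\frac N2\av{p^2}+\frac{\Omega^2}2\Big[I_0+NR^2\Big(\av\Delta-\frac{C_0}R\Big)\Big]-CN .
\end{equation}
Since $\Delta>0$, we obtain $\av{p^2}\le C\delta^{-2}$ and $\av\Delta\le C\delta$. The latter bounds $\av{x^2}$. It also gives Eq.~(\ref{cages}), by Lemma 2 and Jensen's inequality. \epf

\subsection{Information entropy of the one-body density}

We begin with a bound that holds at every density. It uses no property of the Hamiltonian except the hard core, so it also applies to metastable gaseous states.

\begin{theorem}
For any hard-core state of $N\ge4$ bosons, with $s=\min(\frac12,\av{p^2}^{-1/2})$,
\begin{equation}
S\ge c\,\frac{Ns^3}{\av{x^2}^{3/2}}\,\ln N .
\label{all}
\end{equation}
\end{theorem}

For a dilute cold gas $s=\frac12$, and the coefficient is proportional to the mean packing fraction.

\medskip
\pf Call the state $\Phi$. Let $\gamma$ be its one-body density matrix, of trace $1$, and let $N_j$ be the eigenvalues of $N\gamma$. Frank and Lieb~\cite{FL} proved that $S\ge3\ln2\pi-{\rm Tr}\,\gamma\ln\gamma$. For $0\le y\le N/2$, concavity gives $y\ln(N/y)\ge\min(y,1)\ln N$. At most one $N_j$ exceeds $N/2$, and $(\ln N)/N<3\ln2\pi$. Hence
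\begin{equation}
S\ge\frac{\ln N}N\sum_j\min(N_j,1).
\label{vN}
\end{equation}

Divide space into cubes $Q$ of side $s$. Each holds at most one particle. Let $f_Q$ be the normalized indicator function of $Q$, let $a(f)$ denote the annihilation operator, and put $\nu_Q=\|a(f_Q)\Phi\|^2\le1$. Let $P$ project on the orbitals with $N_j>1$, and set
\begin{equation}
\alpha_Q=\|a((1-P)f_Q)\Phi\|,\qquad\beta_Q=\|Pf_Q\| .
\end{equation}
Since the $f_Q$ are orthonormal,
\begin{equation}
\sum_Q(\alpha_Q^2+\beta_Q^2)\le\sum_j\min(N_j,1).
\label{ab}
\end{equation}

We claim that $\nu_Q\le2\alpha_Q+3\beta_Q$. Drop the index $Q$ and write $a=a(f)$. Let $a_o$ annihilate the part of $Pf$ outside $Q$, and let $\Pi$ project on configurations with exactly one particle in $Q$. Both $a_o$ and $a_o^\dagger$ commute with $a$ and $\Pi$. The vector $\xi=(a-a_o)\Phi$ has norm at most $\alpha+\beta$.

The hard core gives $\Pi a\Phi=0$, so $\|a_o\Pi\Phi\|\le\|\xi\|$. The commutation relations then give $\|a_o^\dagger\Pi\Phi\|\le\|\xi\|+\beta$. Now $a\Phi=a\Pi\Phi$, and $a$ has norm at most $1$ on the range of $\Pi$. Therefore
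\begin{equation}
\nu=\av{a\Phi,\xi}+\av{a\,a_o^\dagger\Pi\Phi,\Phi}\le2\|\xi\|+\beta ,
\end{equation}
which proves the claim. With Eqs.~(\ref{vN}) and (\ref{ab}) we get
\begin{equation}
S\ge\frac{\ln N}{13N}\sum_Q\nu_Q^2 .
\end{equation}

The Poincar\'e inequality gives $\sum_Q\nu_Q\ge N(1-s^2\av{p^2}/\pi^2)$. The cubes that miss the ball of radius $2\av{x^2}^{1/2}$ contribute at most $N/4$. The remaining cubes thus contribute at least $N/2$. The hard core forces $\av{x^2}\ge\frac14$, so their number is at most $C\av{x^2}^{3/2}/s^3$. The Schwarz inequality now gives Eq.~(\ref{all}). \epf

For the ground state we can say much more. Let $S_r^\epsilon=S[\rho*G_\epsilon]$, with $0<\epsilon\le1$, be the position entropy at resolution $\epsilon$. Put
\begin{equation}
{\cal E}=1+\lambda^{-1/297}\ln N .
\end{equation}
For a fixed trap and potential, ${\cal E}$ is bounded in $N$. We have not optimized its exponent.

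\begin{theorem}
In the ground state,
\begin{gather}
S_p=\tfrac23\ln\lambda+O({\cal E}),\label{Sp}\\
S_r^\epsilon+S_p=\tfrac53\ln N+4\ln r_c+O({\cal E}+|\ln\epsilon|),\label{Seps}\\
\ln N-C{\cal E}\le S\le\ln N+\tfrac23\ln\lambda+C.\label{Sone}
\end{gather}
Moreover $S\ge c\ln N$.
\end{theorem}

\pf By Lemma 4, the quantity $A$ of Eq.~(\ref{A}) is bounded. Since $-3\ln\delta=\frac23\ln\lambda$ and $\delta^{1/66}=\lambda^{-1/297}$, Lemma 3 gives the lower bound in Eq.~(\ref{Sp}). Equations (\ref{basic}) and (\ref{moments}) give $S_p\le\frac23\ln\lambda+C$ and $S_r,S_r^\epsilon\le\ln N+C$.

For any packing, $\sum_jG_\epsilon(x-y_j)\le C\epsilon^{-3}$. So $\rho*G_\epsilon\le C\epsilon^{-3}/N$, and $S_r^\epsilon\ge\ln N+3\ln\epsilon-C$. This proves Eq.~(\ref{Seps}). Equation (\ref{stam}) with $\epsilon=1$ gives $S_r\ge\ln N+3\ln\delta-C$, which proves Eq.~(\ref{Sone}).

For $\lambda$ above a large constant $\lambda_1$, Eq.~(\ref{Sone}) gives $S\ge\frac12\ln N-C$. With Eq.~(\ref{bbm}) this implies $S\ge c\ln N$. For $\lambda_0\le\lambda\le\lambda_1$ the same bound follows from Theorem 1 and Eq.~(\ref{moments}). \epf

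Equation (\ref{Sp}) contains Eq.~(\ref{main1}). In the thermodynamic limit, with $\lambda$ and $W$ fixed, every limit point $b$ of $S/\ln N$ satisfies
\begin{equation}
\max\{c,\,1-C\lambda^{-1/297}\}\le b\le1 .
\end{equation}
The lower bound in Eq.~(\ref{Sone}) cannot be raised using Lemma 4 alone. The trial state in that lemma obeys the same estimates, and it has $S=\ln N+{\rm const}$.

Next we compare with the mean-field result, and show that $S$ is bounded uniformly in the repulsive GP coupling $g=4\pi(N-1)a_s$, where $a_s$ is the scattering length. For this paragraph we use o.u. The normalized minimizer $\varphi$ of $\frac12\int(|\nabla\varphi|^2+x^2\varphi^2+g\varphi^4)$ is smooth, positive and radially decreasing~\cite{LSY}. For $g\le1$ the claim follows from Eq.~(\ref{basic}). For $g>1$ put $d=g^{1/5}$. A Gaussian trial function of width $d$ bounds both $\av{x^2}$ and the chemical potential $\mu$ by $Cd^2$, so $S_r\le3\ln d+C$. The GP equation at the origin gives $\rho=\varphi^2\le\mu/g\le Cd^{-3}$. As $\rho$ is radially decreasing, $\int|\nabla\rho|=2\av{1/|x|}\le C/d$. Therefore
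\begin{equation}
\|\varphi(\cdot+a)-\varphi\|^2\le\|\rho(\cdot+a)-\rho\|_1\le C|a|/d .
\end{equation}
Averaging over $|a|=2/k$, as for Eq.~(\ref{J}), gives $\Prob(|p|>k)\le C/(kd)$. Hence $\av{(d|p|)^{1/2}}\le C$. The Gibbs inequality, with a reference density proportional to $\exp[-(d|p|)^{1/2}]$, yields $S_p\le-3\ln d+C$. Thus
\begin{equation}
\sup_{g\ge0}S^{\rm GP}<\infty ,
\end{equation}
in agreement with the Thomas-Fermi calculation of Ref.~\cite{BG}. A nonzero slope fitted to GP data describes a crossover over a finite range of $N$.

\subsection{Information entropy of the two-body density}

For the two-body entropies no finite resolution is needed.

\begin{theorem}
In the ground state,
\begin{equation}
S_\Gamma=\ln N+O(1),\qquad S_P=\tfrac23\ln\lambda+O({\cal E}).
\end{equation}
Consequently
\begin{equation}
S_\Gamma+S_P=\tfrac53\ln N+4\ln r_c+O({\cal E}).
\end{equation}
\end{theorem}

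\pf Both upper bounds follow from Eqs.~(\ref{basic}) and (\ref{moments}).

{\it Momentum space.} Condition on the value $q$ of $p_N$. The other particles are then in the state
\begin{equation}
\Phi_q=\frac1{\sqrt{(2\pi)^3n(q)}}\int e^{-iq\cdot x_N}\Psi\,dx_N .
\end{equation}
For almost every $q$ with $n(q)>0$ this is a hard-core state of $N-1$ bosons. Conditioning lowers entropy, so
\begin{equation}
S_P\ge\int n(q)\,S_p(\Phi_q)\,dq-3\ln2 .
\end{equation}
Lemma 3 applies to $\Phi_q$, because $\delta\ge N^{-2/9}\ge(N-1)^{-1/3}$. Its bound is linear in $A$, and $A$ is linear in the state. So we only need the average of $A$ over $q$, which is its value in $\Psi$ with particle $N$ ignored. Ignoring that particle changes $\ell_1$ only if $|x_1-x_N|\le r_0$, which has probability at most $46/(N-1)$. By Lemma 4 the average of $A$ is bounded, and $S_P\ge\frac23\ln\lambda-C{\cal E}$.

{\it Position space.} We use spherical averages of Fourier transforms, as in Mattila's approach to distance sets~\cite{Mattila}. For a packing $\{x_j\}$, any coefficients $c_j$ and any $k'$,
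\begin{equation}
\int_{|k-k'|\le2}\Big|\sum_jc_je^{ik\cdot x_j}\Big|^2dk\le C\sum_j|c_j|^2 .
\label{sieve}
\end{equation}
To see this, bound the indicator function of the ball by $e^{4-|k-k'|^2}$. The integral is then at most $C\sum_{i,j}|c_ic_j|e^{-r_{ij}^2/4}$, and the row sums of this kernel are bounded.

Define
\begin{align}
T(k)&=\Big\langle\Big|\sum_je^{ik\cdot x_j}\Big|^2\Big\rangle,\\
T_1(k)&=\Big\langle\Big|\sum_jx_je^{ik\cdot x_j}\Big|^2\Big\rangle .
\end{align}
Both depend only on $|k|$, because $\Psi$ is rotation invariant, and $|\nabla T|\le2\sqrt{TT_1}$. Let $s\ge1$ and $|k'|=s+\frac12$. The ball in Eq.~(\ref{sieve}) meets every sphere $|k|=s'$, $s\le s'\le s+1$, in an area at least $c$. Hence
\begin{equation}
\int_s^{s+1}T\,d|k|\le CN,\quad\int_s^{s+1}T_1\,d|k|\le CN^{5/3}.
\end{equation}
The maximum of $T$ on a unit interval is at most $\int(T+|T'|)$. By the Schwarz inequality, $T\le CN^{4/3}$ for $|k|\ge1$.

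The characteristic function of $\rho_2$ is
\begin{equation}
\tilde\rho_2(k)=\frac{T(k)-N}{N(N-1)} .
\end{equation}
It is bounded by $1$ everywhere and by $CN^{-2/3}$ for $|k|\ge1$. By Eq.~(\ref{sieve}), the integral of $|\tilde\rho_2|$ over any unit ball is at most $C/N$. Plancherel's theorem gives
\begin{align}
\int(\rho_2*G_\delta)^2&=\int|\tilde\rho_2|^2e^{-\delta^2k^2}\frac{dk}{(2\pi)^3}\nonumber\\
&\le\frac CN\big(1+N^{-2/3}\delta^{-3}\big)\le\frac CN ,
\end{align}
since $N^{-2/3}\delta^{-3}=\Omega^2\le1$. By Eq.~(\ref{basic}), $S[\rho_2*G_\delta]\ge\ln N-C$. Finally $\delta^2I[\rho_2]\le C$, so Eq.~(\ref{stam}) gives $S_\Gamma\ge\ln N-C$. \epf

Reference~\cite{Haldar} writes the pair entropies in terms of the lengths of the relative vectors. For a radial density, the entropy of the length is the three-dimensional entropy minus $\av{\ln4\pi r^2}$. It therefore lies between $S[f]-\ln(4\pi\av{r^2})$ and $\frac12\ln\av{r^2}+C$. In that convention, for a fixed trap and potential, Theorem 3 gives $\frac13\ln N+O(1)$ in position space and $\frac29\ln N+O(1)$ in momentum space.

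\subsection{Correlation and loss of the condensate}

Penrose and Onsager~\cite{PO} argued that a crystal without vacancies has no condensate. For hard-core bosons on a lattice, the condensate is rigorously bounded in terms of the number of empty sites~\cite{Toth,TVS}. In a solvable lattice state, the uncondensed fraction is the coefficient of $\ln N$ in the one-particle von Neumann entropy~\cite{HZS}. Monte Carlo calculations for trapped hard spheres show the condensate being expelled from the dense centre~\cite{DG}. The cages turn the Penrose-Onsager argument into a proof in the continuum, with no lattice assumed.

\begin{theorem}
Let $N_0$ be the largest eigenvalue of $N\gamma$. In the trapped ground state,
\begin{equation}
N_0/N\le C\lambda^{-1/9}.
\end{equation}
In a periodic cube of side greater than $10$, every hard-core state of density $\varrho$ satisfies
\begin{equation}
N_0/N\le C(\varrho_{\rm cp}/\varrho-1)+2/N ,
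\end{equation}
where $\varrho_{\rm cp}=\sqrt2$ is the close-packing density.
\end{theorem}

\pf Use the cage decomposition with $t=\frac12$. It is local, so it applies in the periodic cube as well. For a normalized orbital $f$, the Schwarz inequality gives
\begin{equation}
\Big|\sum_K\av{f,F_K}\Big|^2\le M(X)\sum_K\|F_K\|^2\int_K|f|^2 .
\end{equation}
Filling one cage of $X$ at a point $x$ leaves the others intact, so $M(X)\le1+M(Y)$ with $Y=(x,X)$. Integrate over $X$ and use Bose symmetry. The right side is then at most
\begin{equation}
\frac1N\Big\langle(1+M)\sum_j\int_{|z-y_j|\le1/2}|f(z)|^2dz\Big\rangle\le\frac{1+\av M}N ,
\end{equation}
because these balls do not overlap. Adding the contribution of $\Phi-F$ and using Eq.~(\ref{holes}), we obtain
\begin{equation}
\frac{N_0}N\le\frac{2(1+\av M)}N+2\eta\le\frac2N+C\Prob(\ell>\tfrac12).
\end{equation}
Now apply Lemma 4 in the trap and Lemma 1 in the periodic cube. \epf

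\section{Conclusion}

We have derived the large-$N$ behaviour of the information entropies of trapped bosons with a hard core and a van der Waals tail from the many-body Hamiltonian. In a fixed trap, $S_p$ and $S_P$ grow as $\frac23\ln N$ and $S_\Gamma$ grows as $\ln N$, each with a bounded remainder. The reason is that the trap compresses the cloud to a volume proportional to $N$, and confines a typical atom to a cage of size $N^{-2/9}$. The condensate fraction then tends to zero. At any fixed gas parameter the one-body sum is of order $\ln N$, while the GP sum is bounded.

These results have definite limits. The slopes $\frac23$ and $\frac53$ describe the true ground state for $N\gg r_c^{-6}$, far beyond the particle numbers of dilute-gas experiments. Among our theorems only Theorem 1 applies to the metastable trapped gas, and we make no claim about its collapse threshold. We have not shown that the bounded remainders converge to constants. We have also not determined the one-body slope at fixed $\lambda$, or its value within $[1,\frac53]$ in a fixed trap at perfect resolution. The last question depends on whether $\rho$ has shell structure on scales smaller than the core.

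\end{document}
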